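\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}

\title[Divided differences for the highest root Hessenberg variety]{A short proof of Teff's divided difference theorem for the highest root Hessenberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teff constructed flow-up classes and divided difference operators for the highest root Hessenberg variety by a simultaneous induction. We give a closed formula for his classes. Half of them are Schubert classes divided by one fixed invariant class of degree one. Each of the others is a Schubert class minus an explicit combination of these quotients. Teff's theorem, including his formula for the operators and for the Weyl group action, then follows by a short calculation that is uniform in all Lie types.
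\end{abstract}

\maketitle

\section{The theorem}

\subsection*{Setting}
Let $\Phi$ be an irreducible crystallographic root system with simple roots $\Delta=\{\alpha_i\}$, highest root $\gamma$, Weyl group $W$, length function $\ell$ and longest element $w_0$. Put $R=\mathbb R[\Delta]$ and $\pair{\lambda}{\alpha}=2(\lambda,\alpha)/(\alpha,\alpha)$.

The \emph{Bruhat graph} $\Gamma$ has vertex set $W$. It has an edge
\[
u\longrightarrow s_\alpha u=us_\beta
\]
whenever $\beta$ and $\alpha=u\beta$ are both positive roots. We call $\alpha$ the \emph{label} and $\beta$ the \emph{type} of this edge. Edges increase length and generate the Bruhat order $<$. We say that $v$ \emph{covers} $w$ if $w\to v$ is an edge of $\Gamma$ and $\ell(v)=\ell(w)+1$.

Deleting the edges of type $\gamma$ gives the \emph{Hessenberg graph} $\Gamma_\gamma$. Its GKM ring
\[
H_\gamma=\{f:W\to R \mid f(u)\equiv f(u') \bmod \alpha \text{ for each edge $u\to u'$ of $\Gamma_\gamma$ with label }\alpha\}
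\]
is the equivariant cohomology of the highest root Hessenberg variety, written $H_T^*(\mathfrak h_\gamma)$ in \cite{Te}. The group $W$ acts by the dot action $(x\cdot f)(u)=x\bigl(f(x^{-1}u)\bigr)$. We use the same formula for maps from $W$ to the fraction field of $R$.

Let $\ell_\gamma(w)$ be the number of edges of $\Gamma_\gamma$ ending at $w$, and let $\pi_\gamma(w)$ be the product of their labels. A \emph{flow-up class at $w$} is an element $f\in H_\gamma$, homogeneous of degree $\ell_\gamma(w)$, such that $f(w)=\pi_\gamma(w)$ and $f(u)=0$ unless $u$ is reachable from $w$ by a directed path in $\Gamma_\gamma$. For the full graph $\Gamma$ the corresponding objects are $H$, $\ell(w)$, $\pi(w)$ and the Schubert classes $S^w$, recalled in Section~2.

\subsection*{The classes}
Put
\[
E(u)=-u\gamma,\qquad W^+=\{w: w\gamma>0\},\qquad W^-=\{w:w\gamma<0\}.
\]
For an edge $w\to v$ of $\Gamma$ of type $\beta$, put
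\[
c_{wv}=\pair{\gamma}{\beta},\qquad
m_{wv}=\begin{cases}c_{wv}&\text{if }\beta\neq\gamma,\\ 1&\text{if }\beta=\gamma\quad(\text{where }c_{wv}=2).\end{cases}
\]
Let $C(w)$ be the set of covers of $w$ that lie in $W^-$. Using pointwise division, define
\begin{equation}\label{def}
\boxed{\;P^w=\frac{S^w}{E}\quad(w\in W^-),\qquad\quad
P^w=S^w-\sum_{v\in C(w)}m_{wv}\,\frac{S^v}{E}\quad(w\in W^+).\;}
\end{equation}

If $w\in W^+$ has a cover $v=s_\alpha w$ with $v\gamma=-\alpha_i$, we shall see that $v$ is unique, and we put
\[
K_i^w=\pair{\alpha_i}{\alpha}\,(P^v-P^{s_iv}).
\]
In all other cases we put $K_i^w=0$.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] Each $P^w$ is a flow-up class at $w$, and these classes form an $R$-basis of $H_\gamma$.
\item[(b)] The simple reflections act by
\[
s_i\cdot P^w=\begin{cases}
P^{s_iw}&\text{if }w\gamma=\pm\alpha_i,\\
P^w&\text{if }w\gamma\ne\pm\alpha_i\text{ and }s_iw>w,\\
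P^w-\alpha_iP^{s_iw}+K_i^w&\text{if }w\gamma\ne\pm\alpha_i\text{ and }s_iw<w.
\end{cases}
\]
\item[(c)] The $R$-linear divided difference operators given by
\[
\partial_iP^w=\begin{cases}
s_i\cdot P^w&\text{if }s_iw<w\text{ and }w\gamma=-\alpha_i,\\
(P^w-s_i\cdot P^w+K_i^w)/\alpha_i&\text{if }s_iw<w\text{ and }w\gamma\neq-\alpha_i,\\
0&\text{if }s_iw>w
\end{cases}
\]
map $H_\gamma$ to itself, and $\partial_iP^w=P^{s_iw}$ whenever $s_iw<w$. If $x=s_{i_1}\cdots s_{i_n}$ is a reduced expression, then $\partial_{i_1}\cdots\partial_{i_n}$ depends only on $x$.
\item[(d)] No other family of flow-up classes satisfies the relations in \textup{(b)}.
\end{enumerate}
\end{theorem}

Parts (a) and (c) give Teff's main theorem \cite[Theorem 3.3]{Te}, for the operators of his Definition 3.4. Parts (b) and (d) give his Theorem 3.6 and the uniqueness of his classes. He describes the cover $v$ in $K_i^w$ by the conditions $v^{-1}\alpha_i=-\gamma$ and $\ell_\gamma(v)=\ell_\gamma(w)$; by \eqref{half} below, this agrees with our description.

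\subsection*{Previous work}
Teff builds the classes downwards from $w_0$ and determines the action of $W$ within the same induction. The inductive step is a case-by-case analysis that \cite{Te} defers to a longer paper. It rests on a study of how Hessenberg inversions change along covers. A second induction shows that the classes do not depend on the choices made. I have not seen the longer paper or the thesis \cite{Th}, so my comparison is with the argument described in \cite{Te}.

Flow-up bases are also known to exist for geometric reasons \cite[Theorem 2.5]{Te}, and on any such basis one can simply decree that $\partial_iP^w$ is $P^{s_iw}$ or $0$. That argument neither constructs the classes nor shows that the operators are divided differences.

In type $A$, Cho, Hong and Lee \cite[Theorem B]{CHL} prove a formula of the shape (b) for every regular semisimple Hessenberg variety, by a geometric analysis of closures of Bia{\l}ynicki-Birula cells. Benedetti and Perrin \cite{BP} study general hyperplane sections of adjoint varieties; the highest root Hessenberg variety is the preimage of such a section in $G/B$. They prove a Chevalley formula for the section and use it to expand restricted Schubert classes in the Bia{\l}ynicki-Birula basis. Our second formula in \eqref{def}, solved for $S^w$, is an expansion of the same kind. The monodromy of these sections is studied in \cite{BBP}. For dihedral groups, explicit flow-up bases are constructed in \cite{BHLMP}. The divided differences of Guay-Paquet \cite{GP} come from the right action in type $A$ and are different operators.

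\subsection*{What is new}
The contribution is the closed formula \eqref{def} for Teff's classes and the proof that it gives. Since the classes are written down directly, there is no recursive construction and no independence of choices to check. Since $E$ is $W$-invariant, the action on them is read off from the action on Schubert classes. The proof uses no geometry and no earlier result on Hessenberg varieties. Beyond basic facts on root systems it needs only three classical properties of Schubert classes, and the appendix proves these too.

\section{Preliminaries}

We use two elementary observations.
\begin{enumerate}
\item[(L)] \emph{If $u\to u'$ is an edge of $\Gamma$ and $u'\ne s_iu$, then $s_iu\to s_iu'$ is an edge of the same type.} Indeed, the label $\alpha$ is not $\alpha_i$, so $s_i\alpha$ is positive.
\item[(D)] \emph{If $f\in H_\gamma$ vanishes at the start of every edge of $\Gamma_\gamma$ ending at $u$, then $\pi_\gamma(u)$ divides $f(u)$.} Indeed, the labels of these edges divide $f(u)$ and are pairwise non-proportional linear forms. The same holds for $H$, $\Gamma$ and $\pi$.
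\end{enumerate}

Let $D_if=(f-s_i\cdot f)/\alpha_i$. The Schubert classes $S^w\in H$ have the following classical properties (see \cite{KK,Ty}, or the appendix). The third is the equivariant Chevalley formula for the weight $\gamma$.
\begin{enumerate}
\item[(S1)] $S^w$ is homogeneous of degree $\ell(w)$, $S^w(w)=\pi(w)$, and $S^w(u)=0$ unless $u\ge w$.
\item[(S2)] $D_iS^w=S^{s_iw}$ if $s_iw<w$, and $D_iS^w=0$ if $s_iw>w$.
\item[(S3)] $(E+w\gamma)\,S^w=\sum_{v\text{ covers }w}c_{wv}S^v$.
\end{enumerate}

\section{Proof of the theorem}

The highest root is dominant, so every edge $w\to v$ of $\Gamma$ with label $\alpha$ satisfies
\begin{equation}\label{edge}
v\gamma=w\gamma-c_{wv}\,\alpha,\qquad c_{wv}\ge0 .
\end{equation}
Hence $W^-$ is upward closed in the Bruhat order. The deleted edges are the edges $us_\gamma\to u$ with $u\in W^-$. Such an edge starts in $W^+$ and has label $E(u)$. Therefore
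\begin{equation}\label{half}
(\ell_\gamma,\pi_\gamma)=(\ell,\pi)\ \text{ on }W^+,\qquad
(\ell_\gamma,\pi_\gamma)=(\ell-1,\ \pi/E)\ \text{ on }W^-.
\end{equation}
Finally, $x\cdot E=E$ for all $x\in W$, so division by $E$ commutes with $s_i$ and with $D_i$.

\subsection*{Proof of (a)}
\emph{The classes lie in $H_\gamma$.} Since $H\subset H_\gamma$, it suffices to treat $P^v=S^v/E$ for $v\in W^-$. By (S1), $S^v$ vanishes on $W^+$. For $u\in W^-$, the congruence for $S^v$ along the deleted edge $us_\gamma\to u$ then says that $E(u)$ divides $S^v(u)$. So $P^v$ has polynomial values.

Let $u\to u'$ be an edge of $\Gamma_\gamma$ with label $\alpha$. Modulo $\alpha$ we have $E(u)\equiv E(u')$, and hence
\[
E(u)\bigl(P^v(u)-P^v(u')\bigr)\equiv S^v(u)-S^v(u')\equiv0 .
\]
The edge does not have type $\gamma$, so the root $E(u)$ is not $\pm\alpha$ and can be cancelled. Thus $P^v\in H_\gamma$.

\smallskip
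\emph{They are flow-up classes.} By (S1) and \eqref{half}, $P^w$ is homogeneous of degree $\ell_\gamma(w)$, takes the value $\pi_\gamma(w)$ at $w$, and is supported on $\{u\ge w\}$. Suppose its support contains an element not reachable from $w$ in $\Gamma_\gamma$, and let $u$ be a shortest such element. Then (D) applies at $u$ and gives $\ell_\gamma(u)\le\ell_\gamma(w)$. As $u>w$,
\[
\ell(w)\le\ell(u)-1\le\ell_\gamma(u)\le\ell_\gamma(w)\le\ell(w).
\]
Equality holds throughout, so $w\in W^+$ and $u\in C(w)$. Since $u$ is not reachable, the edge $w\to u$ has type $\gamma$, and $w\gamma=E(u)$. Evaluating (S3) at $u$ gives $2E(u)S^w(u)=2S^u(u)$. Hence $P^w(u)=S^w(u)-S^u(u)/E(u)=0$, a contradiction.

\smallskip
\emph{They form a basis.} List $W$ in order of weakly increasing length. The matrix $(P^w(u))$ is triangular with nonzero diagonal, so the $P^w$ are independent. If $u$ is the first element in the support of $f\in H_\gamma$, then $P^u(u)$ divides $f(u)$ by (D). Subtract the corresponding multiple of $P^u$ and repeat. This expresses $f$ in terms of the $P^w$.

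\subsection*{Proof of (b)}
\emph{Case 1: $w\gamma=\pm\alpha_i$.} As $s_i^2=1$, we may assume $w\gamma=\alpha_i$. Then $y=s_iw=ws_\gamma$ lies in $C(w)$, and the edge $w\to y$ has type $\gamma$. A cover $v\in W^+$ of $w$ has label $\alpha\neq\alpha_i$, so positivity of $v\gamma=\alpha_i-c_{wv}\alpha$ forces $c_{wv}=0$. Thus (S3) reads
\[
(E+\alpha_i)S^w=S^y+\sum_{v\in C(w)}m_{wv}S^v .
\]
By \eqref{def} and (S2), this says that $EP^w=S^y-\alpha_iS^w=s_i\cdot S^y$. Dividing by $E$ gives $P^w=s_i\cdot P^y$, as required. It also gives
\begin{equation}\label{cross}
\frac{S^{s_iy}}{E}=\frac{P^y-P^{s_iy}}{\alpha_i}\qquad\text{whenever }y\gamma=-\alpha_i .
\end{equation}

From now on $w\gamma\ne\pm\alpha_i$, so $w$ and $s_iw$ lie in the same set $W^\pm$. We must show that $D_iP^w=0$ if $s_iw>w$, and that $D_iP^w=P^{s_iw}-K_i^w/\alpha_i$ if $s_iw<w$.

\smallskip
\emph{Case 2: $w\in W^-$.} Divide (S2) by $E$.

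\smallskip
\emph{Case 3: $w\in W^+$.} By \eqref{def} and (S2),
\begin{equation}\label{sum}
D_iP^w=D_iS^w-\sum_{v\in C(w),\ s_iv<v}m_{wv}\,\frac{S^{s_iv}}{E}.
\end{equation}
Each $v$ in this sum differs from $s_iw\in W^+$. So by (L), $s_iw\to s_iv$ is an edge and $m_{s_iw,s_iv}=m_{wv}$. Since $\ell(s_iv)=\ell(w)$, it follows that $s_iw<w$ and that $s_iv$ covers $s_iw$. In particular, if $s_iw>w$, the sum is empty and $D_iP^w=0$.

Let $s_iw<w$. Every $z\in C(s_iw)$ occurs as $s_iv$ in \eqref{sum}. Indeed $z\ne w$, so (L) gives an edge $w\to s_iz$; as $\ell(z)=\ell(w)$, we get $s_iz>z$ and hence $s_iz\in C(w)$. Therefore $D_iS^w=S^{s_iw}$ and the terms with $s_iv\in W^-$ together make up exactly $P^{s_iw}$.

The remaining terms have $v\gamma<0<s_iv\gamma$. They are indexed by the covers $v=s_\alpha w$ with $v\gamma=-\alpha_i$, a condition that itself implies $s_iv<v$. For such a cover $w\gamma=-s_\alpha\alpha_i$, so \eqref{edge} gives
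\[
c_{wv}\,\alpha=w\gamma+\alpha_i=\pair{\alpha_i}{\alpha}\,\alpha .
\]
The middle expression is nonzero for every $w\in W^+$, so it determines $\alpha$, and there is at most one such $v$. The edge $w\to v$ does not have type $\gamma$, because $w\gamma\ne\alpha_i$. Hence $m_{wv}=c_{wv}=\pair{\alpha_i}{\alpha}$, and by \eqref{cross} the remaining contribution to \eqref{sum} is $-K_i^w/\alpha_i$.

\subsection*{Proof of (c) and (d)}
If $s_iw<w$, then $w\gamma\neq\alpha_i$, and (b) says precisely that the formula in (c) equals $P^{s_iw}$. By (a), the formula therefore defines an $R$-linear endomorphism of $H_\gamma$. For a reduced expression $x=s_{i_1}\cdots s_{i_n}$, the class $\partial_{i_1}\cdots\partial_{i_n}P^w$ is nonzero exactly when each of the $n$ steps lowers the length. Thus
\[
\partial_{i_1}\cdots\partial_{i_n}P^w=
\begin{cases}P^{xw}&\text{if }\ell(xw)=\ell(w)-\ell(x),\\0&\text{otherwise,}\end{cases}
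\]
which does not depend on the expression. This proves (c).

There is only one flow-up class at $w_0$. Every other element has the form $s_iw<w$, and (b) expresses its class in terms of classes of longer elements. This proves (d). \qed

\section{Two remarks}

\subsection*{An example}
In type $A_2$ we have $\gamma=\alpha_1+\alpha_2$ and $W^-=\{s_1s_2,s_2s_1,w_0\}$. Listing values at $(s_1,\,s_1s_2,\,s_2s_1,\,w_0)$, we find
\[
S^{s_1}=(\alpha_1,\alpha_1,\gamma,\gamma),\qquad
P^{s_1s_2}=(0,\gamma,0,\alpha_1),\qquad
P^{s_2s_1}=(0,0,\gamma,\alpha_2).
\]
So $P^{s_1}=S^{s_1}-P^{s_1s_2}-P^{s_2s_1}=(\alpha_1,-\alpha_2,0,0)$, in agreement with \cite[Table 1]{Te}.

\subsection*{Generality}
Neither the proof nor the appendix uses integrality of the Cartan numbers, and the only property of the root $\gamma$ that they use is dominance. So the theorem holds as stated for every finite real reflection group and every dominant root $\gamma$. This includes the highest short root of a Weyl group, and the types $H_3$, $H_4$ and $I_2(m)$.

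\appendix
\section{The classical facts (S1)--(S3)}

These standard arguments are included only to make the paper self-contained. Applying (D) at a shortest element of the support gives:
\begin{enumerate}
\item[(V)] \emph{If $f\in H$ is homogeneous of degree $d$ and vanishes at all $u$ with $\ell(u)\le d$, then $f=0$.}
\end{enumerate}

\emph{$D_i$ preserves $H$.} The dot action preserves $H$, because left multiplication by $x$ permutes the undirected edges and changes a label $\alpha$ to $\pm x\alpha$. Let $f\in H$ and $g=D_if$. Modulo $\alpha_i$ we have $f(u)\equiv f(s_iu)\equiv s_i(f(s_iu))$, so $g$ has polynomial values. The congruences for $g$ with label $\alpha\ne\alpha_i$ follow from those for $\alpha_ig\in H$. Those with label $\alpha_i$ follow from $s_i\cdot g=g$.

\smallskip
\emph{Proof of \textup{(S1)} and \textup{(S2)}.} By (V) there is at most one homogeneous $S^w\in H$ of degree $\ell(w)$ with $S^w(u)=\delta_{uw}\pi(w)$ for all $u$ with $\ell(u)\le\ell(w)$. For $w=w_0$ these values define a class, since $\pi(w_0)$ is the product of all positive roots. Suppose $S^w$ exists. For $\ell(u)<\ell(w)$ we have
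\[
(D_iS^w)(u)=-s_i\bigl(S^w(s_iu)\bigr)/\alpha_i,
\]
which vanishes unless $u=s_iw$. If $s_iw>w$, then $D_iS^w=0$ by (V). If $s_iw<w$, then $\pi(w)=\alpha_i\,s_i(\pi(s_iw))$ by (L), so the value at $s_iw$ is $\pi(s_iw)$. Thus $D_iS^w$ has the defining properties of $S^{s_iw}$. This proves existence for all $w$, and (S2). By (D), a shortest $u\not\ge w$ in the support of $S^w$ would have $\ell(u)\le\ell(w)$, which is impossible. This proves (S1).

\smallskip
\emph{Proof of \textup{(S3)}.} By \eqref{edge}, $E\in H$. So $f_w=(E+w\gamma)S^w$ lies in $H$, has degree $\ell(w)+1$, and is supported on $\{u>w\}$. By (D) and (V), $f_w=\sum_{v\text{ covers }w}a_{wv}S^v$ with $a_{wv}\in\mathbb R$. We show that $a_{wv}=c_{wv}$ by induction on $\ell(w)$. Choose $i$ with $s_iv<v$. The Leibniz rule gives
\[
D_if_w=\pair{w\gamma}{\alpha_i}S^w+(E+s_iw\gamma)\,D_iS^w .
\]
Evaluate at $s_iv$. The left side becomes $a_{wv}\pi(s_iv)$. If $s_iv=w$, then $D_iS^w=0$ and the right side becomes $c_{wv}\pi(s_iv)$. Otherwise (L) shows that $s_iw<w$ and that $s_iv$ covers $s_iw$ by an edge of the same type as $w\to v$. The right side then becomes $f_{s_iw}(s_iv)$, which is $c_{wv}\pi(s_iv)$ by induction. \qed

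\end{document}
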